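\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{fullpage}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\newcommand{\Z}{\mathbb Z}
\newcommand{\D}{\mathbb D}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\epsilon}
\newcommand{\cL}{\mathcal L}
\newcommand{\cF}{\mathcal F}
\newcommand{\cC}{\mathcal C}
\newcommand{\cS}{\mathcal S}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\wick}[1]{{:}#1{:}}

\begin{document}
\title{On loop ensembles whose nesting field \\ is the Gaussian free field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider random families of nested or disjoint sets in a simply connected planar domain, and ask when the sum of their indicator functions with i.i.d.\ centred weights is a Gaussian free field (GFF). We assume no Markov property, no conformal invariance and no regularity of the sets. We show that the weights must be $\pm c$ for some $c$ at least equal to the height gap $2\lambda$, and that the sets must be unions of holes of the iterated two-valued local sets of the field. If the sets are the interiors of loops, then $c=2\lambda$ and the loops form the nested CLE$_4$. For lattice models of independently oriented loops, this gives a universal bound on the variance of a GFF limit, and a way to identify the limit of the loops from that of the height function in a single domain.
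\end{abstract}
\maketitle

\section{Introduction}

\subsection{General introduction}

The conformal loop ensemble CLE$_4$ is regarded as the system of level loops of the planar Gaussian free field (GFF). The reason is a coupling due to Miller and Sheffield, which builds on \cite{SS} and is presented in \cite{ASW}. If $(O_i)$ are the interiors of the loops of a nested CLE$_4$ and $(\eps_i)$ are independent fair signs, then
\begin{equation}\label{MS}
\Gamma=2\lambda\sum_i \eps_i\one_{O_i},\qquad \lambda=\sqrt{\pi/8},
\end{equation}
is a GFF with zero boundary values.

Two theorems explain why this ensemble is canonical, and both assume a Markov property. Sheffield and Werner \cite{SW} characterize the simple CLEs by conformal invariance and restriction. Aru, Sep\'ulveda and Werner \cite{ASW} characterize the CLE$_4$ carpet among the thin \emph{local sets} of the GFF, that is, among sets given which the rest of the field is again a GFF. They also construct the two-valued local sets $A_{-a,b}$, of which this carpet is the case $a=b=2\lambda$. The uniqueness of the excursion decomposition in \cite{ALS3} rests on a Markov property too.

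These results are now used to identify scaling limits, see \cite{DLQ} and the recent proof of conformal invariance for the four-state Potts model \cite{Potts}. In the latter, the local set property comes from the Markov property of the model, together with the convergence of its height function in all the random domains cut out by the loops. For double dimers, the convergence of the height function \cite{Ken1} was known long before that of the loops, which was approached through non-abelian observables \cite{Ken2,Dub,BC} (see \cite{OAI} for convergence as curves).

It is therefore natural to ask how much the identity \eqref{MS} says by itself. The answer given here is that it determines everything. If one adds up the indicator functions of non-crossing loops with i.i.d.\ centred weights and obtains a GFF, then the Markov property, the conformal invariance, the law of the weights and the value $2\lambda$ all follow. The non-crossing condition is needed, since the superposition of two independent nested CLE$_4$ with weights $\pm\sqrt2\lambda$ also gives a GFF.

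\subsection{An overview of results}

Let $D$ be a bounded simply connected domain and $\Gamma$ a GFF in $D$, with covariance $G=G_D=(-\Delta)^{-1}$. We call $(O_i,\xi_i)_{i\ge1}$ a \emph{nesting representation} of $\Gamma$ if the following three conditions hold:
\begin{enumerate}
\item $\cL=(O_i)$ is a sequence of random measurable subsets of $D$, any two of which are nested or disjoint.
\item The weights $\xi_i$ are i.i.d., integrable, centred and independent of $\cL$.
\item For each $f\in C_c^\infty(D)$, the series $\sum_i\xi_i\int_{O_i}f$ converges in probability to $(\Gamma,f)$.
\end{enumerate}
Sets are considered up to Lebesgue-null sets, and they may be empty or repeated. For CLE loops, such sums are the weighted nesting fields of \cite{MWW}.

\begin{thm}\label{loops}
Suppose that the sets of a nesting representation of $\Gamma$ are open and connected. Then the weights are $\pm2\lambda$ with equal probabilities, the non-empty sets are the interiors of the loops of the nested CLE$_4$ of $\Gamma$, and the representation is \eqref{MS}.
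\end{thm}

We deduce this from a statement with no topological assumption. We will see that a non-empty set of a representation is contained in only finitely many others, so that the sets fall into generations $1,2,\ldots$ By a \emph{hole} of a closed set we mean a connected component of its complement in $D$. Let $A^{(1)}_c=A_{-c,c}$, and obtain $A^{(m+1)}_c$ by exploring $A_{-c,c}$ in every hole of $A_c^{(m)}$.

\begin{thm}\label{general}
In every nesting representation of $\Gamma$:
\begin{enumerate}
\item The weights are $\pm c$ with equal probabilities, for some constant $c\ge2\lambda$.
\item The sum of $\xi_i\one_{O_i}$ over the first $m$ generations is the harmonic function of the local set $A^{(m)}_c$, and each set of generation $m$ is a union of holes of $A_c^{(m)}$.
\item If $c=2\lambda$, the sets of generation $m$ are exactly the holes of $A_c^{(m)}$.
\end{enumerate}
Conversely, a nesting representation exists for every $c\ge2\lambda$.
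\end{thm}

Note that $A_{-c,c}$ exists as soon as $c\ge\lambda$. The threshold in Theorem \ref{general} is thus not the one of \cite{ASW}.

Here is a consequence for discrete models. Let $\cL_n$ be a random finite family of nested or disjoint subsets of $D$, for instance the regions enclosed by non-crossing loops on a planar graph. Its height function is $h_n=\sum_{O\in\cL_n}\eps_O\one_O$, with independent fair signs. Put
$$\omega_n(r)=\sup_{|v|\le r}\E\sum_{O\in\cL_n}|O|\,|O\setminus(O+v)|.$$
The expectation is the mean number of loops that surround $x$ and $y$ but not $x-v$, integrated over $x$ and $y$.

\begin{cor}\label{lattice}
Suppose that the finite-dimensional distributions of $h_n$ converge to those of $\sigma\Gamma$ for some $\sigma>0$, and that $\lim_{r\to0}\limsup_n\omega_n(r)=0$. Then $\sigma^2\le2/\pi$. If $\sigma^2=2/\pi$, then $\{\one_O:O\in\cL_n\}$ converges in law, as a point process in $L^1(D)\setminus\{0\}$, to the family of interiors of the nested CLE$_4$ of $\Gamma$, jointly with the signs and with $h_n$.
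\end{cor}

Since nothing makes the sets $O_i$ local, the level line arguments of \cite{ASW} cannot be applied to them. We use a symmetry instead. Once the weights are known to be $\pm c$, one can reverse all the signs that come after the height first reaches $-a$. This gives another GFF with the same Wick square $W_a=\wick{(\Gamma+a)^2}$. The link with local sets comes from the following step, which concerns the first passage sets of \cite{ALS1}.

\begin{prop}\label{square}
Let $a>0$, let $A$ be the first passage set of level $-a$, and write $\Gamma+a=\nu+\Gamma^A$ for the corresponding decomposition. Then $\E[\Gamma+a\mid W_a]=\nu$.
\end{prop}

The proof combines the switching lemma \cite{GHS,Aiz} with the relation between random currents and loop soups \cite{Wer1,LW}. See \cite{Wer2} for a related switching identity, and \cite{Lupu} for other relations between Wick powers and first passage sets.

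Section \ref{prelim} collects what we need about local sets and quadratic forms. In Section \ref{repr} we show that the weights are signs, and in Section \ref{secsquare} we prove Proposition \ref{square}. Section \ref{compare} identifies the sets. The last section contains the examples with $c>2\lambda$ and the proof of Corollary \ref{lattice}.

\section{Local sets and quadratic forms of the GFF}\label{prelim}

Conformal maps send nesting representations to nesting representations, so we work in the unit disc $\D$. We write $\|\cdot\|$ for the $L^2$ norm, $G(f,f)$ for $\iint fGf$, $\rho_r^x$ for the uniform probability density on $B(x,r)$, and $u_r(x)=(u,\rho_r^x)$. The constant $C$ may change from line to line.

\subsection{Two-valued sets and first passage sets}

A local set $A$ comes with a decomposition $\Gamma=\Gamma_A+\Gamma^A$, where $\Gamma_A$ is harmonic off $A$ and $\Gamma^A$ is a GFF in $\D\setminus A$ given $\cF_A=\sigma(A,\Gamma_A)$. We use the following known facts.

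\begin{itemize}
\item[(F1)] For $a,b>0$ with $a+b\ge2\lambda$, the two-valued set $A=A_{-a,b}$ is a local set for which $\Gamma_A$ is a function. It is constant on each hole, with value (the \emph{label}) $-a$ or $b$. The holes of $A_{-2\lambda,2\lambda}$ are the interiors of the CLE$_4$ loops \cite{ASW}.
\item[(F2)] If $\lambda\le c<2\lambda$, the labels of $A_{-c,c}$ are determined by the set and the label at the origin. The labels of $A_{-c,c}$ are i.i.d.\ and symmetric given the set if and only if $c=2\lambda$ \cite[Section 5]{AS}.
\item[(F3)] For $a>0$, the first passage set $A=A_{-a}$ is a local set for which $\nu=\Gamma_A+a$ is a non-negative measure carried by $A$. It can be obtained by exploring $A_{-a,b}$, and then $A_{-a-b}$ in each hole with label $b$ \cite{ALS1}. The first passage set of level $+a$ is that of level $-a$ for $-\Gamma$.
\item[(F4)] All these sets are conformally covariant functions of $\Gamma$, have zero area, and are such that $A\cup\partial\D$ is connected. They are closures of countable unions of SLE$_4$-type curves \cite{ASW,ALS1}. By \cite{Bef}, their intersection with an open ball of $\D$ is therefore either empty or of Hausdorff dimension at least $3/2$.
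\end{itemize}

\subsection{Quadratic forms}

Let $T$ be a bounded symmetric bilinear form on $L^2(\D)$, which we also view as an operator. Let $P_m$ be the projection onto the first $m$ Dirichlet eigenfunctions. We define $\wick{T(\Gamma)}$ as the $L^2(\P)$ limit of $T(P_m\Gamma,P_m\Gamma)$ minus its mean. Its variance is $2\|G^{1/2}TG^{1/2}\|^2_{HS}$. It is linear in $T$, and continuous under bounded strong convergence of $T$. When $T$ is multiplication by $f$, we get $(\wick{\Gamma^2},f)$, and we set $W_a=\wick{\Gamma^2}+2a\Gamma+a^2$. Equivalently,
\begin{equation}\label{mollify}
(W_a,f)=\lim_{r\to0}\int f(x)\big((\Gamma_r(x)+a)^2-\E[\Gamma_r(x)^2]\big)dx\quad\text{in }L^2(\P).
\end{equation}

\begin{lemma}\label{weyl}
If $0\le T(u,u)\le K\min(\|u\|^2,r^2\|\nabla u\|^2)$ for all $u\in H^1_0(\D)$, then $\E[\wick{T(\Gamma)}^2]\le CK^2r^2$.
\end{lemma}
\begin{proof}
The non-negative operator $G^{1/2}TG^{1/2}$ is bounded above by $KG$ and by $Kr^2$. By Weyl's law and the min-max principle, its $k$-th eigenvalue is at most $K\min(C/k,r^2)$. Now sum the squares.
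\end{proof}

Fix a smooth function $g$ that equals $1$ on $B(0,2)$ and $0$ outside $B(0,3)$. Put $g_r^x=g((\cdot-x)/r)$ and $\theta_r^x=-\Delta g_r^x$. For an open ball $B$ with $\overline B\subset\D$ and small $r$, let
$$Q^B_r(u,v)=\int_B(u,\theta^x_r)(v,\theta^x_r)\,dx.$$
The $L^1$ norms of $\theta_r^x$ and $\nabla g_r^x$ are at most $C$ and $Cr$ respectively. By Young's inequality, Lemma \ref{weyl} applies to $Q_r^B$ with $K=C$.

\begin{lemma}\label{rough}
Let $A$ be a two-valued set or a first passage set. On the event $A\cap B\neq\emptyset$, the ratio $Q_r^B(\Gamma_A,\Gamma_A)/r$ tends to infinity in probability as $r\to0$. In particular, $A\cap\D$ is the set of points near which $\Gamma_A$ is not constant, so that $A$ is a function of $\Gamma_A$.
\end{lemma}
\begin{proof}
We have
\begin{equation}\label{cond}
\E[\wick{Q_r^B(\Gamma)}\mid\cF_A]=Q_r^B(\Gamma_A,\Gamma_A)-\int_Be_r(x)\,dx,
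\end{equation}
where
$$e_r(x)=(G-G_{\D\setminus A})(\theta_r^x,\theta_r^x)=\inf\{\|\nabla(g_r^x-w)\|^2:w\in C_c^\infty(\D\setminus A)\}.$$
The left side of \eqref{cond} is $O(r)$ in $L^2(\P)$. Suppose that $d(x,A)<r$. As $A$ is connected to the boundary, it contains a continuum crossing the annulus of radii $r,2r$ around $x$, and another one crossing the annulus of radii $3r,4r$. The function $g_r^x-w$ equals $1$ on the first and $0$ on the second. The usual extremal length estimate bounds its energy from below by a universal $e_0>0$. Hence the integral in \eqref{cond} is at least $e_0|\{x\in B:d(x,A)<r\}|$. By (F4), this area divided by $r$ tends to infinity when $A$ meets $B$.

For the last statement, use balls with rational centre and radius, and note that $Q_r^B$ vanishes on constants.
\end{proof}

\section{First properties of nesting representations}\label{repr}

\subsection{The tree}

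Fix a nesting representation, and write $\one_i=\one_{O_i}$. Given $\cL$, the variable $(\Gamma,f)$ is a convergent series of independent terms, and it has a finite fourth moment. So does each term, and hence $\E[\xi_1^4]<\infty$. Put $c^2=\E[\xi_1^2]>0$. The convergence of the series forces $\sum_i(\one_i,f)^2<\infty$. Computing covariances then gives
\begin{equation}\label{green}
c^2\,\E\sum_i\one_i(x)\one_i(y)=G(x,y)\quad\text{for almost all }x,y.
\end{equation}
It follows that $\sum_i\xi_i(\one_i,f)$ converges unconditionally in $L^2(\P)$ to $(\Gamma,f)$ for every $f\in L^2(\D)$. It also follows that
\begin{equation}\label{areas}
\E\sum_i|O_i|^2<\infty\qquad\text{and}\qquad\E\sum_i|O_i|=\infty.
\end{equation}
The second fact holds because $c^2\E\sum_i\one_i(x)\ge G(x,y)$ for almost all $x,y$.

From now on we ignore empty sets. We call $i$ an \emph{ancestor} of $j$ if $O_j\subsetneq O_i$, or if $O_j=O_i$ and $i<j$. By \eqref{areas}, each $j$ has finitely many ancestors. Its \emph{generation} is their number plus one, and sets of the same generation are disjoint. The \emph{history} of $j$ is the sequence of partial sums of the weights of its ancestors, oldest first. It starts at $0$, and we denote its last value by $H_j$.

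Suppose that $\alpha_j$ are uniformly bounded coefficients, each a function of $\cL$ and of the history of $j$. Then the terms of $\sum_j\alpha_j\xi_j(\one_j,f)$ are orthogonal, so this series converges in $L^2(\P)$. Sums over random sets of indices are always understood in this way.

\subsection{The weights are signs}

\begin{lemma}\label{expand}
For every bounded symmetric form $T$, there is an $\cL$-measurable variable $Z_T$ such that
\begin{equation}\label{hoeffding}
\wick{T(\Gamma)}=Z_T+\sum_i(\xi_i^2-c^2)T(\one_i,\one_i)+2\sum_{i<j}\xi_i\xi_jT(\one_i,\one_j),
\end{equation}
and the terms are orthogonal given $\cL$. In particular,
\begin{equation}\label{bessel}
\Var(\xi_1^2)\,\E\sum_iT(\one_i,\one_i)^2+2c^4\,\E\sum_{i\ne j}T(\one_i,\one_j)^2\le\E[\wick{T(\Gamma)}^2].
\end{equation}
\end{lemma}
\begin{proof}
The variables $1$, $\xi_i^2-c^2$ and $\xi_i\xi_j$ ($i<j$) are orthogonal. For $P_mTP_m$, we obtain \eqref{hoeffding} by multiplying out series that converge in $L^4$ given $\cL$. Along a subsequence of values of $m$, the left sides converge in $L^2$ given $\cL$, almost surely. The limit therefore lies in the closed span of the same variables. Its coefficients are the limits of the coefficients, and $T(P_m\one_i,P_m\one_j)\to T(\one_i,\one_j)$.
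\end{proof}

\begin{lemma}\label{signs}
The weights are $\pm c$ with equal probabilities.
\end{lemma}
\begin{proof}
Extend functions by zero outside $\D$, and let
$$T(u,u)=r^{-2}\iint_{|x-y|<r}(u(x)-u(y))^2\,dx\,dy.$$
Lemma \ref{weyl} applies with $K=4\pi$. By the Riesz rearrangement inequality, discs minimize $T(\one_O,\one_O)$ among sets of given area. Hence $T(\one_O,\one_O)\ge r|O|^{1/2}/C$ whenever $|O|\ge\pi r^2$. Now \eqref{bessel} gives
$$\Var(\xi_1^2)\,\E\sum_{i:|O_i|\ge\pi r^2}|O_i|\le C.$$
Letting $r\to0$ and using \eqref{areas}, we get $\xi_1^2=c^2$. The two values are equally likely because $\xi_1$ is centred.
\end{proof}

\subsection{Reflection}

Let $a$ be a positive integer multiple of $c$. Let $I$ be the set of indices whose history visits $-a$, and put
\begin{equation}\label{reflect}
R=\sum_{j\in I}\xi_j\one_j,\qquad \mu=\Gamma+a-R,\qquad\widetilde\Gamma=\Gamma-2R.
\end{equation}

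\begin{lemma}\label{reflection}
The field $\widetilde\Gamma$ is a GFF, and it has the same Wick square $W_a$ as $\Gamma$. Moreover $\mu$ is a measure with $\mu\ge c\one_E$, where $E$ is the set of points $x$ at which the partial sums of $\sum_j\xi_j\one_j(x)$, taken generation by generation, never equal $-a$.
\end{lemma}
\begin{proof}
Put $\tilde\xi_j=-\xi_j$ for $j\in I$ and $\tilde\xi_j=\xi_j$ otherwise. Revealing the weights one generation at a time shows that $(\cL,\tilde\xi)$ has the law of $(\cL,\xi)$. So $\widetilde\Gamma$ is a GFF. When $T$ is multiplication by $f$, disjoint pairs do not contribute to \eqref{hoeffding}, and $\xi_i^2=c^2$. Therefore
$$(W_a,f)=Z_T+a^2\int f+2\sum_j\xi_j(H_j+a)(\one_j,f).$$
The same formula holds for $\widetilde\Gamma$, with the same function $Z_T$ of $\cL$. For $j\in I$, both $\xi_j$ and $H_j+a$ change sign, and for $j\notin I$ neither changes. So $W_a$ is preserved.

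Finally, $\mu$ is the limit as $m\to\infty$ of the functions $a+\sum\xi_j\one_j$, where the sum is over the $j\notin I$ of generation at most $m$. At each point, this is a walk on $c\Z$ started at $a$ and stopped at $0$. These functions are therefore all at least $c\one_E$.
\end{proof}

\section{First passage sets and the Wick square}\label{secsquare}

In this section we prove Proposition \ref{square}. Nesting representations play no role here. We write $\phi=\Gamma+a$ and $A=A_{-a}$, we fix $f\ge0$ in $C_c^\infty(\D)$, and we put $v=\E[G_{\D\setminus A}(f,f)]=\E[(\Gamma^A,f)^2]$.

\subsection{Reduction to a variance bound}

The fields $\nu+\Gamma^A$ and $\nu-\Gamma^A$ have the same law. Let us check that they also have the same Wick square. By \eqref{mollify}, the difference of their Wick squares, tested against some $f_0\in C_c^\infty(\D)$, is the $L^2$ limit $Y$ of $4\int f_0\,\nu_r\,(\Gamma^A)_r$. Given $\cF_A$, the variable $Y$ lies in the Gaussian space of $\Gamma^A$. This space is spanned by the variables $(\Gamma^A,-\Delta w)$ with $w\in C_c^\infty(\D\setminus A)$. The conditional covariance of $Y$ with such a variable is $\lim_r4\int f_0\,\nu_r w_r=0$, because $\nu$ is carried by $A$. So $Y=0$.

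It follows that $\E[\Gamma^A\mid W_a]=0$. Since also $\E[\Gamma^A\mid\cF_A]=0$, we get
$$\E\Var((\phi,f)\mid W_a)=\E\Var((\nu,f)\mid W_a)+v.$$
Proposition \ref{square} will therefore follow once we show that
\begin{equation}\label{goal}
\E\Var((\phi,f)\mid W_a)\le v.
\end{equation}
We do this in two steps:
\begin{itemize}
\item We prove the analogue of \eqref{goal} for a lattice GFF whose absolute value is observed at a sparse set of random points.
\item We show that these observations can be simulated from $W_a$.
\end{itemize}

\subsection{A random current inequality}

Let $\D_n=\D\cap n^{-1}\Z^2$, where $n$ runs through the powers of two. Give the edges unit conductance, and identify the outer boundary to a single vertex $\partial$. Let $\varphi$ be the discrete GFF with $\varphi_\partial=a$. We denote its covariance by $G_n$, and the Green's function of $\D_n\setminus S$ by $G_n^S$.

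By the \emph{soup} we mean, both on the lattice and in the continuum, the union of the loop soup of intensity $1/2$ and of an independent Poisson process of boundary excursions of intensity $a^2/2$, normalized as in \cite{ALS2}. We use two further facts.

\begin{itemize}
\item[(F5)] The set $A$ has the law of the closure of the union of those paths of the Brownian soup that are joined to an excursion by a finite chain of intersecting paths \cite[Proposition 5.3]{ALS2}. The macroscopic paths of the lattice soup converge in law to those of the Brownian soup, uniformly after diffusive rescaling of time (\cite{LTF} and \cite[Section 4]{ALS2}).
\item[(F6)] Consider a finite network with conductances $w_{xy}$, and its GFF $\varphi$ with $\varphi_\partial=a$. Given $|\varphi|$, sample a sourceless random current with couplings $w_{xy}|\varphi_x\varphi_y|$. Then this current has the law of the numbers of crossings of the edges by the soup. This is the identity of \cite{Wer1,LW}, conditioned on the occupation time at $\partial$. Also, the trace of the soup on a set of vertices containing $\partial$ is the soup of the equivalent network on that set \cite{LJ}.
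\end{itemize}

Let $V\subset\D_n$. Consider the paths of the soup that are joined to an excursion by a chain in which consecutive paths \emph{share a point of $V$}. Let $\cC(V)$ be the set of points of $V$ that they visit.

\begin{lemma}\label{current}
For distinct $x,y\in V$, we have $\E\Cov(\varphi_x,\varphi_y\mid(|\varphi_z|)_{z\in V})\le\E[G_n^{\cC(V)}(x,y)]$.
\end{lemma}
\begin{proof}
The restriction of $\varphi$ to $V\cup\{\partial\}$ is the GFF of the equivalent network, whose conductances we denote by $w_{zz'}\ge0$. Given its absolute value, its signs $\tau_z$ form an Ising model with couplings $w_{zz'}|\varphi_z\varphi_{z'}|$ and $\tau_\partial=1$. Let $Z$ be the total weight of the sourceless currents. By the switching lemma \cite{GHS,Aiz}, the quantity $Z^2(\langle\tau_x\tau_y\rangle-\langle\tau_x\rangle\langle\tau_y\rangle)$ is the weight of the pairs of currents, with sources $\{x,y\}$ and $\emptyset$, whose sum does not connect $x$ to $\partial$.

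We bound this by requiring only that the first current does not connect $x$ to $\partial$. Summing over the cluster $S\cup\{\partial\}$ of $\partial$ in that current, we get
$$\langle\tau_x\tau_y\rangle-\langle\tau_x\rangle\langle\tau_y\rangle\le\sum_{S\subset V\setminus\{x,y\}}\frac{Y_SZ_{V\setminus S}}{Z}\,\langle\tau_x\tau_y\rangle_{V\setminus S}.$$
Here $Y_S$ is the weight of the sourceless currents on $S\cup\{\partial\}$ that connect this set. The subscript $V\setminus S$ refers to the model on $V\setminus S$ alone.

The fraction is the conditional probability that a sourceless current has cluster $S\cup\{\partial\}$. The density of $(|\varphi_z|)_{z\in V}$ is proportional to $Z\prod_ze^{-w_z\varphi_z^2/2}$, where $w_z=\sum_{z'}w_{zz'}$. Moreover $Y_S$ does not depend on the field in $V\setminus S$. So, given that the cluster is $S\cup\{\partial\}$, the restriction of $|\varphi|$ to $V\setminus S$ is distributed as the absolute value of the centred field with covariance $G_n^S$. Under this law, $|\varphi_x\varphi_y|\langle\tau_x\tau_y\rangle_{V\setminus S}$ has mean $G_n^S(x,y)$. Finally, by (F6), the set $S$ has the law of $\cC(V)$.
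\end{proof}

\subsection{Sparse marks}

Put $N=\lfloor(\log n)^3\rfloor$ and $L=n^2/(\log n)^{5/2}$. Choose \emph{marks} $x_1,\ldots,x_N$ uniformly in $\D_n$, independently of each other and of everything else. Any given set of at least $L$ sites contains a mark with probability $1-o(1)$. The next lemma says that walks which meet have that many sites in common.

\begin{lemma}\label{fat}
Fix $t,t',\delta>0$ and a sequence $\eps_n\to0$. Let $X,X'$ be independent simple random walks on $n^{-1}\Z^2$. Consider the event that $X[0,tn^2]$ and $X'[0,t'n^2]$ are within distance $\eps_n$, while $X[0,(t+\delta)n^2]$ and $X'[0,(t'+\delta)n^2]$ share fewer than $L$ sites. Its probability tends to $0$, uniformly in the starting points.
\end{lemma}
\begin{proof}
Let $k=\lfloor\delta n^2/2\rfloor$. Le Gall \cite{LG} proved that the number of common sites of two independent $k$-step walks from the same point, multiplied by $(\log k)^2/k$, converges in law to a multiple of the Brownian intersection local time. This limit is almost surely positive. So the probability $\beta_n$ that the number is less than $L$ tends to $0$.

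Call a site $z$ \emph{good} if, given $X'$, a new $k$-step walk from $z$ shares at least $L$ sites with $X'[0,(t'+\delta)n^2]$ with probability at least $1-\sqrt{\beta_n}$. The set of good sites depends only on $X'$.

Suppose that the two ranges are within distance $\eps_n$. By Beurling's estimate, outside an event of probability $o(1)$, the walk $X'$ hits $X[0,tn^2]$ before time $t'n^2+k$. By the strong Markov property of $X'$ given $X$ and Markov's inequality, the point where it first does so is good, except with probability $\sqrt{\beta_n}$. Thus $X$ visits a good site by time $tn^2$. We conclude by applying the strong Markov property of $X$ given $X'$ at its first visit to a good site.
\end{proof}

Let $\cS$ be the event that the marks are at distance at least $N^{-2}$ from each other and from $\partial\D$. Its probability tends to $1$. Put $\psi=(\varphi_{x_i})_{i\le N}$. For a vector $y$ with $N$ coordinates, write $\bar y=\frac\pi N\sum_if(x_i)y_i$. Let $F(|\psi|)$ be the conditional expectation of $\bar\psi$ given the marks and $|\psi|=(|\psi_i|)_i$. We omit the dependence of $F$ on the marks from the notation.

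\begin{lemma}\label{sparse}
We have $\limsup_n\E[\one_\cS(\bar\psi-F(|\psi|))^2]\le v$.
\end{lemma}
\begin{proof}
Expand the square. The diagonal terms contribute $O(N^{-1}\log n)=o(1)$. For $i\neq j$, apply Lemma \ref{current} to the set of marks. Then replace the cluster by the smaller one built from the other $N-2$ marks, which is independent of $x_i$ and $x_j$. It remains to prove that
\begin{equation}\label{avoid}
\limsup_n\,(m_n\otimes\P)\big(\gamma\cap\cC(\{x_3,\ldots,x_N\})=\emptyset\big)\le v.
\end{equation}
Here $m_n$ gives mass $(\pi/\#\D_n)^2f(x)f(y)4^{-k-1}$ to each $k$-step path $\gamma$ from $x$ to $y$ in $\D_n$. By Donsker's theorem, $m_n$ converges to the Brownian path measure $m$ of total mass $G(f,f)$. We have $v=(m\otimes\P)(\gamma\cap A=\emptyset)$, where $A$ is now built from the Brownian soup as in (F5).

Normalize $m_n$ and $m$, and couple the lattice paths with the Brownian ones so that they converge almost surely. Suppose that the Brownian path $\gamma$ hits $A$. It does so before its lifetime, and immediately afterwards it draws circuits around the hitting point. Such a circuit must cross one of the chains that lead from a neighbourhood of this point to the boundary. Hence $\gamma$ is joined to an excursion by a finite chain of intersecting paths. So \eqref{avoid} follows if, for each intersecting pair of Brownian paths, the two lattice paths share at least $L$ sites with probability tending to $1$.

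Since points are polar, such a pair intersects on two rational time intervals $[t_1,t_2]$ and $[t_1',t_2']$ that are interior to the two lifetimes. We measure time in units of $n^2$ steps. Fix these intervals and a rational $\delta>0$. Restrict $m_n$, the loop measure or the excursion measure to paths with duration in $[t_2+2\delta,1/\delta]$, and keep only the part of the path in $[t_1,t_2+\delta]$. The resulting measure is at most a constant times the law of a simple random walk with some initial distribution. This is clear for $m_n$. For loops, it follows from the bound $C/n^2$ on the transition probabilities over at least $\delta n^2$ steps. For excursions, it holds because the mass that survives until time $t_1$ is bounded.

By Lemma \ref{fat} and the Mecke formula, the expected number of such pairs of paths that come within $\eps_n$ on the two intervals, but share fewer than $L$ sites, tends to $0$. This holds for every sequence $\eps_n\to0$ and for each of the countably many choices of parameters, which is what we needed.
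\end{proof}

\subsection{Proof of Proposition \ref{square}}

We now imitate $\psi$ by noisy measurements of $\phi$. The exact locations of the measurements are random and are not given to $F$. As a result, the law of their absolute values will see $\phi$ essentially only through averages of its square.

We work on $\cS$. Put $\eta=N^{-5}$ and $r=N^{-11}$. Let $U_i$ be uniform in $B(0,\eta)$ and $\zeta_i$ standard Gaussian, all independent. Define
$$\chi_i=\phi_r(x_i+U_i)+s_i\zeta_i,\qquad s_i^2=G_n(x_i,x_i)-G(\rho_r^{x_i},\rho_r^{x_i}).$$
The asymptotics of the potential kernel \cite[Chapter 4]{LL} give $G_n(x_i,x_j)=G(x_i,x_j)+O(N^C/n)$ for $i\ne j$, and $s_i^2=(2\pi)^{-1}\log n+O(\log N)$. In particular $s_i^2$ is of order $N^{1/3}$.

\subsubsection*{The law of $\chi$}
Given the marks and the $U_i$, the vector $\chi$ is Gaussian with the same mean as $\psi$, and its covariance matrix is at least the identity. Its off-diagonal entries are $G(x_i+U_i,x_j+U_j)$, by the mean value property. Thus each entry differs from that of $\psi$ by $O(\eta N^2)=O(N^{-3})$, and the Hilbert--Schmidt norm of the difference tends to $0$. So does the total variation distance between the laws of $\chi$ and $\psi$ given the marks.

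Also $\bar\chi-(\phi,f)\to0$ in probability. Indeed, the contribution of the $\zeta_i$ has variance $O(N^{-1}\log n)$. Given $\phi$, the rest is an average of $N$ i.i.d.\ terms, each of which has unconditional second moment $O(\log N)$. Their conditional mean is $(\phi,f_n)$ for functions $f_n$ that converge uniformly to $f$. Lemma \ref{sparse} now shows that for every $K>0$,
\begin{equation}\label{estimator}
\limsup_n\E\big[\one_\cS\min\big(K,((\phi,f)-F(|\chi|))^2\big)\big]\le v.
\end{equation}

\subsubsection*{Changing the field}
Let $\hat\phi$ be a conditionally independent copy of $\phi$ given $W_a$. Define $\hat\chi$ from $\hat\phi$ in the same way, with the same marks.

\begin{claim}\label{TV}
Given $\phi$, $\hat\phi$ and the marks, the total variation distance between the laws of $|\chi|$ and $|\hat\chi|$ tends to $0$ in probability.
\end{claim}
\begin{proof}
Under this conditioning the coordinates are independent. Put $p_{i,k}=\int\rho_\eta^{x_i}(y)\phi_r(y)^{2k}dy$. By the generating function of the Hermite polynomials, the density of $|\chi_i|/s_i$ with respect to the law of $|\zeta_i|$ is
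$$\ell_i(z)=\int\rho_\eta^{x_i}(y)\cosh\Big(\frac{z\phi_r(y)}{s_i}\Big)e^{-\phi_r(y)^2/2s_i^2}\,dy=\sum_{k\ge0}\frac{p_{i,k}}{(2k)!\,s_i^{2k}}\,\mathrm{He}_{2k}(z).$$
The expected supremum of $|\phi_r|$ is $O(\log N)$. So with probability tending to $1$, both $|\phi_r|$ and $|\hat\phi_r|$ are bounded by $M=N^{1/30}$. On this event $\ell_i,\hat\ell_i\ge1/2$. The sum over $i$ of the squared Hellinger distances is then at most
$$\sum_i\sum_{k\ge1}\frac{(p_{i,k}-\hat p_{i,k})^2}{(2k)!\,s_i^{4k}}\le\sum_i(p_{i,1}-\hat p_{i,1})^2+CNM^8N^{-4/3}.$$
The last term is $CN^{-1/15}$.

To bound the first term, let $q=\int\rho_\eta^{x_i}(y)\rho_r^y\,dy$. The terms that are linear in $\Gamma$ cancel in $(W_a,q)-p_{i,1}$. This difference is therefore a constant plus $\wick{T(\Gamma)}$, where
$$T(u,u)=\int\rho_\eta^{x_i}(y)\big((u^2)_r(y)-u_r(y)^2\big)\,dy.$$
By the Poincar\'e inequality in discs of radius $r$, Lemma \ref{weyl} applies to $T$ with $K=C\eta^{-2}$. The two fields have the same $W_a$, so $\E[(p_{i,1}-\hat p_{i,1})^2]\le C\eta^{-4}r^2=CN^{-2}$. The sum over $i$ tends to $0$, and the claim follows.
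\end{proof}

By Claim \ref{TV}, we may replace $\chi$ by $\hat\chi$ in \eqref{estimator}. But $F(|\hat\chi|)$ is conditionally independent of $\phi$ given $W_a$. Hence
$$\E\Big[\inf_{z\in\mathbb R}\E\big[\min\big(K,((\phi,f)-z)^2\big)\mid W_a\big]\Big]\le v.$$
As $K\to\infty$, the infimum increases to the conditional variance: the minimizers stay bounded, and Fatou's lemma applies. This proves \eqref{goal}, and with it Proposition \ref{square}.

\section{Comparisons of nesting representations with local sets}\label{compare}

We return to a nesting representation, whose weights are $\pm c$ by Lemma \ref{signs}. We proceed as follows:
\begin{itemize}
\item Stopping the tree when the height reaches a given level is the same as exploring a first passage set.
\item By inclusion--exclusion, the first generation gives the labels of $A_{-c,c}$.
\item The set $A_{-c,c}$ is then a function of $\cL$ alone, and we can conclude with (F2).
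\end{itemize}

\subsection{Comparison with first passage sets}

\begin{prop}\label{fps}
With the notation \eqref{reflect} and $A=A_{-a}$, we have $\mu=\nu$ and $R=\Gamma^A$. Moreover, almost every point belongs to a set of every generation.
\end{prop}
\begin{proof}
By Proposition \ref{square} and Lemma \ref{rough}, $\nu$ and $A$ are functions of $W_a$. By Lemma \ref{reflection}, they are therefore the same for $\Gamma$ and $\widetilde\Gamma$. Since $\mu=a+(\Gamma+\widetilde\Gamma)/2$, Proposition \ref{square} also gives $\E[\mu\mid W_a]=\nu$. As $\mu\ge0$, it follows that $\mu$ is carried by $A$. Thus
$$\Gamma^A+\widetilde\Gamma^A=2(\mu-\nu)$$
vanishes off $A$.

Take $A$-measurable functions $w_k\in C_c^\infty(\D\setminus A)$ that increase to $\one_{\D\setminus A}$. Given $A$, each of $\Gamma^A$ and $\widetilde\Gamma^A$ is a GFF in $\D\setminus A$. Its value on a test function $f$ is therefore the limit in probability of its values on $fw_k$. So the sum of the two fields is zero, and $\mu=\nu$.

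In particular $\mu$ is singular, so the set $E$ of Lemma \ref{reflection} is null. This holds for arbitrarily large $a$, which gives the last statement.
\end{proof}

The following lemma allows us to iterate. We will use it for the set $I$ of \eqref{reflect}, and for the set $I$ of all indices of generation at least $2$.

\begin{lemma}\label{restart}
Let $I$ be one of these two sets. Suppose that $\sum_{j\in I}\xi_j\one_j=\Gamma^A$, where $A$ is a first passage set or a two-valued set. Then each $O_j$ with $j\in I$ lies in a single hole of $A$. Given $\cF_A$, those that lie in a hole $U$ form, with their weights, a nesting representation of $\Gamma^A$ in $U$.
\end{lemma}
\begin{proof}
Condition on $\cL$, on $I$ and on the weights outside $I$. The weights in $I$ are then still i.i.d.\ and symmetric, as one sees by revealing one generation at a time. This conditioning determines $\Gamma_A=\sum_{j\notin I}\xi_j\one_j$, and hence $A$ by Lemma \ref{rough}. So given $\cF_A$ only, the sets indexed by $I$ are independent of their weights, and together they represent a GFF in $\D\setminus A$. As in \eqref{green}, the conditional mean of $c^2\sum_{j\in I}\one_j(x)\one_j(y)$ is $G_{\D\setminus A}(x,y)$. This vanishes when $x$ and $y$ are in different holes.
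\end{proof}

\subsection{Comparison with two-valued sets}

In this subsection we assume that $c\ge\lambda$, and we put $A=A_{-c,c}$. Let $h$ be the sum of $\xi_i\one_i$ over the first generation.

\begin{prop}\label{first}
We have $h=\Gamma_A$.
\end{prop}
\begin{proof}
Let $I_k^-$ be the set of indices whose history contains $k$ successive visits to $-c,c,-c,\ldots$ Define $I_k^+$ in the same way, starting with $c$. Let $R_k^\pm$ be the sum of $\xi_j\one_j$ over $I_k^\pm$. If $j$ has generation at least $2$, the longest alternating sequences of the two types in its history have lengths $m$ and $m-1$, for some $m\ge1$. Hence
$$\sum_{k\ge1}(-1)^{k-1}\big(\one_{j\in I_k^-}+\one_{j\in I_k^+}\big)=1,$$
and the partial sums are bounded by $2$. In the first generation, all the terms vanish. By orthogonality and dominated convergence, $R_k^\pm\to0$ and
\begin{equation}\label{alternate}
\Gamma-h=\sum_{k\ge1}(-1)^{k-1}(R_k^-+R_k^+),
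\end{equation}
both in $L^2(\P)$ against every test function.

For a GFF $\Psi$ in a disjoint union of simply connected domains, let $\mathsf S_b\Psi$ be the field that remains in the holes after exploring the first passage set of level $b$ in each domain. Repeated use of Proposition \ref{fps} and Lemma \ref{restart} shows that $R_k^-$ is obtained from $\Gamma$ by applying the first $k$ of the operations $\mathsf S_{-c},\mathsf S_{2c},\mathsf S_{-2c},\ldots$ The same holds for $R_k^+$ with the opposite signs.

Write $\Gamma^A=\Psi^+_0+\Psi^-_0$, where $\Psi_0^\pm$ is the part in the holes with label $\pm c$. Obtain $\Psi_k^\pm$ from $\Psi_0^\pm$ by applying the first $k$ of the operations $\mathsf S_{\mp2c},\mathsf S_{\pm2c},\mathsf S_{\mp2c},\ldots$ By (F3), $R_1^-=\Psi_0^-+\Psi_1^+$, and therefore
$$R_k^-=\Psi^-_{k-1}+\Psi_k^+,\qquad R_k^+=\Psi^+_{k-1}+\Psi_k^-.$$
In each sum, the two terms are centred and independent given $\cF_A$. So $\Psi_k^\pm\to0$. The series \eqref{alternate} now telescopes to $\Psi_0^++\Psi_0^-=\Gamma^A$.
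\end{proof}

\begin{prop}\label{holes}
The set $A$ is a function of $\cL$, and each set of the first generation is a union of holes of $A$.
\end{prop}
\begin{proof}
Let $J$ be the set of points of $\D$ all of whose neighbourhoods meet infinitely many first-generation sets in positive measure. It is a function of $\cL$, and we show that $J=A\cap\D$.

If a rational ball meets infinitely many of these sets, then almost surely both signs occur in it. So $h$ is not constant near any point of $J$, and Proposition \ref{first} gives $J\subset A$.

Conversely, fix a rational ball $B$. Consider the event that some neighbourhood of $\overline B$ meets only a finite family $\mathcal I$ of first-generation sets. By Proposition \ref{fps}, the sum of their indicator functions is $1$ in that neighbourhood. For small $r$, this gives $\sum_{j\in\mathcal I}Q_r^B(\one_i,\one_j)=0$ for each $i$. Therefore
$$Q_r^B(h,h)\le2c^2\sum_{i\ne j\in\mathcal I}|Q_r^B(\one_i,\one_j)|\le2c^2\,\#\mathcal I\,\Big(\sum_{i\ne j}Q_r^B(\one_i,\one_j)^2\Big)^{1/2}.$$
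By \eqref{bessel} and Lemma \ref{weyl}, the last factor is $O(r)$ in $L^2(\P)$. So $Q_r^B(h,h)/r$ is tight on this event, and Lemma \ref{rough} shows that $A\cap B=\emptyset$ there. This proves that $J=A\cap\D$.

The holes are thus determined by $\cL$. If a hole met two first-generation sets, then with conditional probability $1/2$ the function $h$ would not be constant on it. This is impossible, so each hole lies in one first-generation set.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

The converse statement is proved in Section \ref{examples}. For $c\ge\lambda$, the last two propositions show that for almost all $x,y$,
\begin{equation}\label{positive}
\E[\Gamma_A(x)\Gamma_A(y)\mid A]=c^2\,\P(x\text{ and }y\text{ lie in the same first-generation set}\mid A).
\end{equation}

Suppose that $\lambda\le c<2\lambda$. By (F2) and the symmetry $\Gamma\mapsto-\Gamma$, the product $\Gamma_A(x)\Gamma_A(y)$ is a function of $A$. By \eqref{positive} it is non-negative, so all labels are equal. This contradicts Lemma \ref{rough}.

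Suppose that $c<\lambda$. For $i$ of odd generation, let $O_i'$ be the union of the sets $O_j$ over the children $j$ of $i$ with $\xi_j=\xi_i$. The children cover $O_i$ by Proposition \ref{fps}, so
$$\xi_i\one_i+\sum_{j\text{ child of }i}\xi_j\one_j=2\xi_i\one_{O_i'}.$$
The sets $O_i'$ are nested or disjoint. They depend only on $\cL$ and on the products $\xi_i\xi_j$, and these are independent of the weights of the odd generations. We have thus built a nesting representation with weights $\pm2c$. After finitely many doublings the constant lies in $[\lambda,2\lambda)$, which we have excluded. This proves (1).

For $m=1$, statement (2) is given by Propositions \ref{first} and \ref{holes}. If $c=2\lambda$, then by (F2) the left side of \eqref{positive} vanishes when $x$ and $y$ are in different holes. So each first-generation set is a single hole, which is (3) for $m=1$. Both statements extend to all $m$ by induction, using Lemma \ref{restart}.

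\subsection{Proof of Theorem \ref{loops}}

An open set of the first generation meets no other such set, so it is disjoint from $J=A\cap\D$. If it is also connected, it lies in a single hole. By Proposition \ref{holes}, the first-generation sets are then exactly the holes of $A$, and the labels are i.i.d.\ and symmetric given $A$. By (F2), $c=2\lambda$. Theorem \ref{general} gives the rest.

\section{Examples and discrete models}

\subsection{Representations with $c>2\lambda$}\label{examples}

The case $c=2\lambda$ is \eqref{MS}, so let $c>2\lambda$. Explore $A_{-2\lambda,2\lambda}$. In a hole $U$, the field is $\eps_U(2\lambda+\Psi_U)$. Given the carpet, the $\eps_U$ are fair signs, the $\Psi_U$ are GFFs, and all of them are independent. Explore the set $A_{-2\lambda,c-2\lambda}$ of $\Psi_U$, and let $O_U$ be the union of its holes with label $c-2\lambda$. Then
$$\Gamma=c\sum_U\eps_U\one_{O_U}+\Gamma'.$$
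The signs are independent of all the sets explored so far. Given these sets, their labels and the signs, $\Gamma'$ is a GFF in the union of all the new holes.

Repeat this step for $\Gamma'$ in each new hole, and so on. The sets obtained are nested or disjoint, and their signs are i.i.d.\ and independent of them. Each step includes a CLE$_4$ exploration, so the conformal radius of the hole around a given point tends to $0$. Hence the covariance of the remaining field tends to $0$, and we obtain a nesting representation with weights $\pm c$. This completes the proof of Theorem \ref{general}.

\subsection{Proof of Corollary \ref{lattice}}

List the sets of $\cL_n$ by decreasing area as $O_1^n,O_2^n,\ldots$, completing the list with empty sets. We make three observations.

First, if $|O|\le\pi r^2/2$, the average of $|O\setminus(O+v)|$ over $|v|\le r$ is at least $|O|/2$. Thus
\begin{equation}\label{small}
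\E\sum_{i:|O_i^n|\le\pi r^2/2}|O^n_i|^2\le2\omega_n(r).
\end{equation}

Second, for each $\delta>0$, the number of sets of area at least $\delta$ is tight. To see this, take a test function $f\ge0$ that equals $1$ outside a subset of $D$ of area $\delta/2$. The variables $(h_n,f)$ are tight. By the Paley--Zygmund inequality, so are the sums $\sum_i(\int_{O_i^n}f)^2$.

Third, for all $i$ and $\delta$, we have $\E\|\one_{O^n_i}-(\one_{O_i^n})_r\|_{L^1}\le2\delta+2\omega_n(r)/\delta$. For fixed $r$, the averaged functions lie in a fixed compact subset of $L^1$. So each $\one_{O_i^n}$ is tight in $L^1(D)$.

Along a subsequence, the sets and their signs therefore converge in law. The limiting sets $O_i$ are nested or disjoint, and they carry independent fair signs $\eps_i$. By \eqref{small} and the second observation, the contribution of the indices $i>m$ to $(h_n,f)$ tends to $0$ in probability as $n\to\infty$ and then $m\to\infty$. It follows that $h_n$ converges jointly to $\sum_i\eps_i\one_{O_i}$, so that $(O_i,\eps_i/\sigma)$ is a nesting representation of a GFF.

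Theorem \ref{general} gives $1/\sigma\ge2\lambda$, that is, $\sigma^2\le2/\pi$. In the case of equality, it identifies every subsequential limit with the coupling \eqref{MS}. The second observation turns this into the stated convergence of point processes.

\subsection{Some further remarks}

For $c>2\lambda$, Theorem \ref{general} identifies the holes and the heights in every generation. It does not say that the holes must be grouped into sets as in Section \ref{examples}. We have also not treated independent weights whose laws depend on $\cL$, since the reflection argument needs the heights to reach deterministic levels exactly. Finally, Corollary \ref{lattice} concerns the regions enclosed by the loops. Convergence as curves needs further input, because adding thin tentacles to the loops affects neither of its assumptions.

\end{document}
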